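# Prioritized Knowledge Bases with Non-Binary Conflicts: Repair Enumeration and Coherence without Transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer two questions left open by Bienvenu and Bourgaux (2020) about inconsistent knowledge bases with priorities between facts. The first asks for the complexity of enumerating completion-optimal repairs when conflicts are not binary. For DL-Lite$^{\mathcal H}_{\mathsf{horn}}$ we achieve polynomial delay and polynomial space, with a dependence on the ontology that is optimal under the Exponential Time Hypothesis. In contrast, for a fixed $\mathcal{EL}_\bot$ ontology with conflicts of size at most three, no output-polynomial algorithm exists unless P = NP. We also prove a decidable dichotomy for all sets of denial constraints, taken up to the addition of binary constraints. The second question asks whether strongly symmetric preference-based argumentation frameworks with collective attacks remain coherent when preferences are not transitive. We show that they do, and we determine exactly which preference relations guarantee coherence over infinitely many arguments. Pareto-optimal repairs are therefore the preferred extensions of the associated framework for every prioritized knowledge base.

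## 1 Introduction

When data contradicts an ontology, queries are usually answered over *repairs*, the maximal consistent subsets of the data. Often some facts are known to be more trustworthy than others. Staworko, Chomicki, and Marcinkowski (2012) modelled this by an acyclic priority relation and defined Pareto-, globally- and completion-optimal repairs. Bienvenu and Bourgaux (2020) brought these notions to description logic knowledge bases (KBs), classified the main reasoning tasks for DL-Lite, and related optimal repairs to abstract argumentation.

Both parts of their study leave a gap when conflicts have more than two facts. First, completion-optimal repairs can be enumerated with polynomial delay for binary conflicts (Livshits and Kimelfeld 2017), but the non-binary case was left open. This is the missing entry in their classification for DL-Lite$^{\mathcal H}_{\mathsf{horn}}$. Second, their coherence theorem for collective attacks assumes transitive preferences, and they ask whether this is necessary. To our knowledge, neither question has been answered since.

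Our first contribution settles the enumeration question. For DL-Lite$^{\mathcal H}_{\mathsf{horn}}$, polynomial delay and polynomial space suffice for every priority relation (Theorem 5). Even without priorities, this improves the earlier bound of incremental polynomial time. Bounded conflict size is not enough for tractability, since the problem is already hard for a fixed $\mathcal{EL}_\bot$ TBox with conflicts of size at most three (Theorem 7).

Our second contribution explains the difference. We identify a finite pattern of conflicts, called a *fan*. Denial constraints without a fan admit polynomial delay, whatever binary constraints are added to them. Those with a fan become intractable once suitable binary constraints are added (Theorem 10).

Our third contribution removes transitivity from the coherence theorem (Theorem 14). The proof is short and extends to infinite frameworks, where we obtain a necessary and sufficient condition on the preference relation (Theorem 15).

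Appendices A and B contain the proofs.

## 2 Preliminaries

**Knowledge bases.** A KB $\mathcal K=\langle\mathcal T,\mathcal A\rangle$ has a TBox $\mathcal T$ and a finite ABox $\mathcal A$ of assertions $A(a)$ and $R(a,b)$, with the usual first-order semantics. A *role* $Q$ is a role name or its inverse, and a *basic concept* $B$ is a concept name or $\exists Q$. The axioms of DL-Lite$^{\mathcal H}_{\mathsf{horn}}$ are
$$B_1\sqcap\dots\sqcap B_n\sqsubseteq B,\qquad B_1\sqcap\dots\sqcap B_n\sqsubseteq\neg B,\qquad Q\sqsubseteq Q',\qquad Q\sqsubseteq\neg Q'.$$
The axioms of $\mathcal{EL}_\bot$ are inclusions between concepts built from concept names, $\top$, $\bot$, $\sqcap$ and $\exists R.C$.

We also consider databases, whose facts have any arity, under finite sets of *denial constraints*. Such a constraint is a constant-free sentence forbidding a conjunction of relational atoms and inequalities ($\neq$) between their variables. It is *binary* if it has at most two relational atoms. The notions below apply to both settings.

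**Repairs and priorities.** A *repair* is a maximal consistent subset of $\mathcal A$, and a *conflict* is a minimal inconsistent one. Like Bienvenu and Bourgaux, we assume that each single assertion is consistent.

A *priority relation* $\succ$ is an acyclic relation on $\mathcal A$ that only relates assertions lying in a common conflict. The pair $\mathcal K_\succ=(\mathcal K,\succ)$ is a *prioritized KB*. We call $\beta$ an *ancestor* of $\alpha$ if $\beta\succ\dots\succ\alpha$. The relation is *transitive* if $\beta\succ\alpha$ holds whenever $\beta$ is an ancestor of $\alpha$ and shares a conflict with it. It is *score-structured* if it compares conflicting assertions by a numerical score.

Let $\mathcal R$ be a repair, and let $\mathcal B\ne\mathcal R$ range over the consistent subsets of $\mathcal A$. Then $\mathcal R$ is:

- *Pareto-optimal* if there is no $\mathcal B$ for which one member of $\mathcal B\setminus\mathcal R$ is preferred to all members of $\mathcal R\setminus\mathcal B$;
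- *globally-optimal* if there is no $\mathcal B$ for which each member of $\mathcal R\setminus\mathcal B$ has a member of $\mathcal B\setminus\mathcal R$ preferred to it;
- *completion-optimal* if it is globally-optimal for some priority relation that extends $\succ$ and orders all conflicting pairs.

The three notions agree for score-structured priorities (Livshits and Kimelfeld 2017). We write $\mathit{CRep}(\mathcal K_\succ)$ for the set of completion-optimal repairs.

A *greedy run* goes through $\mathcal A$ in an order that places every assertion after its ancestors. It accepts an assertion exactly when it is consistent with those already accepted.

**Fact 1** (Staworko, Chomicki, and Marcinkowski 2012). *$\mathit{CRep}(\mathcal K_\succ)$ is the set of outputs of greedy runs.*

## 3 Complexity of Enumeration

### 3.1 Overview

**Complexity classes.** Unless stated otherwise, the TBox or set of constraints is fixed. An enumeration problem is in DelayP if the time before, between and after outputs is polynomial in the input. It is in IncP if this time is polynomial in the input and the number of outputs so far. It is in TotalP if the whole running time is polynomial in the input and output.

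**Results.** Table 1 compares our bounds with those recorded by Bienvenu and Bourgaux (2020). They showed that enumeration of Pareto- and globally-optimal repairs is intractable already for DL-Lite$_{\mathsf{core}}$.

| | all repairs | optimal, score-structured | completion-optimal |
|---|---|---|---|
| binary conflicts | DelayP | DelayP | DelayP |
| DL-Lite$^{\mathcal H}_{\mathsf{horn}}$ | **DelayP** (was IncP) | **DelayP** (was IncP) | **DelayP** (was open) |
| bounded conflicts | IncP | IncP | **not TotalP** (was open) |

*Table 1: Data complexity of enumeration. New results are in bold. The lower bound assumes P ≠ NP.*

### 3.2 Enumeration with Polynomial Delay

The upper bounds rest on the following property, known in the enumeration literature as tractability of the *restricted problem* (Lawler, Lenstra, and Rinnooy Kan 1980; Cohen, Kimelfeld, and Sagiv 2008). It makes no reference to priorities.

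**Definition 2.** A TBox or set of constraints satisfies PolyIns if, given a consistent set $\mathcal B$ and an assertion $\alpha$, all repairs of $\mathcal B\cup\{\alpha\}$ can be listed in polynomial time.

**Theorem 3.** *Under PolyIns, $\mathit{CRep}(\mathcal K_\succ)$ can be enumerated with polynomial delay and polynomial space.*

The algorithm adapts the layering technique of Conte et al. (2019) to greedy runs. We give a direct proof.

We next show that DL-Lite$^{\mathcal H}_{\mathsf{horn}}$ satisfies PolyIns. Fix $\alpha$. An assertion is *near* if it shares an individual with $\alpha$. Its *trace* is obtained by replacing each individual that does not occur in $\alpha$ by the symbol $*$.

**Lemma 4.** *Fix a DL-Lite$^{\mathcal H}_{\mathsf{horn}}$ TBox, a consistent ABox $\mathcal B$, and $\mathcal B',\mathcal B''\subseteq\mathcal B$. Suppose that every near assertion of $\mathcal B''$ has the same trace as some assertion of $\mathcal B'$. If $\mathcal B'\cup\{\alpha\}$ is consistent, then so is $\mathcal B''\cup\{\alpha\}$.*

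A repair of $\mathcal B\cup\{\alpha\}$ that contains $\alpha$ is thus determined by its traces, and the number of relevant traces depends only on the TBox.

**Theorem 5.** *Let $\mathcal K_\succ$ be a prioritized DL-Lite$^{\mathcal H}_{\mathsf{horn}}$ KB whose TBox has $s$ concept and role names. Then $\mathit{CRep}(\mathcal K_\succ)$ can be enumerated with delay and space $2^{O(s)}|\mathcal K|^{O(1)}$. In particular, the problem is in DelayP in data complexity.*

The empty priority relation gives the same bound for all repairs. Score-structured priorities give it for Pareto- and globally-optimal repairs in that setting.

### 3.3 Lower Bounds

The factor $2^{O(s)}$ is optimal under the Exponential Time Hypothesis (ETH), even for total time.

**Theorem 6.** *Under ETH, no algorithm enumerates $\mathit{CRep}(\mathcal K_\succ)$ for all DL-Lite$^{\mathcal H}_{\mathsf{horn}}$ KBs in total time $2^{o(s)}\bigl(|\mathcal K|+|\mathit{CRep}(\mathcal K_\succ)|\bigr)^{O(1)}$.*

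With qualified existential restrictions, hardness appears already in data complexity.

**Theorem 7.** *There is a fixed $\mathcal{EL}_\bot$ TBox, all of whose conflicts have size at most three, for which enumerating completion-optimal repairs is not in TotalP unless P = NP. This holds even for transitive priority relations.*

By Table 1, "three" cannot be replaced by "two", and "transitive" cannot be replaced by "score-structured".

### 3.4 A Dichotomy for Denial Constraints

Let $\Sigma$ be a set of denial constraints, each with at most $k$ relational atoms, where $k\ge3$. Given a set $C$ of facts and a set $K$ of constants, let $C^1,C^2,\dots$ be copies of $C$ in which the constants outside $K$ are renamed apart. Write $x^i$ for the copy of $x\in C$ in $C^i$, and put $U_m=C^1\cup\dots\cup C^m$.

**Definition 8.** A *fan* of $\Sigma$ consists of a conflict $C$, distinct facts $w,x,y\in C$, and a set $K$ of constants of $C$ such that:

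- (F0) all constants of $w$ lie in $K$, while $x$ and $y$ each have a constant outside $K$;
- (F1) $U_k\setminus\{w\}$ is consistent;
- (F2) $U_k\setminus\{z^1,\dots,z^k\}$ is consistent for all choices of $z^i\in\{x^i,y^i\}$.

**Example 9.** Let $W$ be a nullary predicate. The constraint $W\wedge P(u)\wedge N(u)\to\bot$ has a fan with $w=W$, $x=P(a)$, $y=N(a)$ and $K=\emptyset$.

**Theorem 10.** *It is decidable whether $\Sigma$ has a fan. Moreover:*

1. *If $\Sigma$ has no fan, then for every set $\Sigma'$ of binary denial constraints, the completion-optimal repairs under $\Sigma\cup\Sigma'$ can be enumerated with polynomial delay and polynomial space.*
2. *If $\Sigma$ has a fan, then for some set $\Sigma'$ of binary denial constraints, their enumeration under $\Sigma\cup\Sigma'$ is not in TotalP unless P = NP, even for transitive priority relations.*

In both parts, $\Sigma'$ may use new predicates. A TBox with bounded conflicts and no individual names has finitely many conflicts up to renaming. It therefore acts on ABoxes as a set of denial constraints, and the theorem applies to it with $\Sigma'$ read as constraints on the ABox.

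The set $\Sigma'$ cannot be dropped from part 2. In Example 9, the conflicts are triples that share only $W$, so a greedy run can order the triples independently. The completion-optimal repairs containing $W$ form a product with at most two choices per triple, and there is at most one other repair.

## 4 Preference-Based Argumentation

### 4.1 Frameworks with Collective Attacks

A *SETAF* (Nielsen and Parsons 2006) is a pair $(\mathit{Args},\rightsquigarrow)$ whose attacks $S\rightsquigarrow\alpha$ lead from a finite nonempty set of arguments to an argument. We allow $\mathit{Args}$ to be infinite. Let $E^+$ be the set of arguments attacked by some subset of $E$. The set $E$ is:

- *conflict-free* if $E\cap E^+=\emptyset$;
- *admissible* if it is conflict-free and $S\cap E^+\neq\emptyset$ for every attack $S\rightsquigarrow\alpha$ with $\alpha\in E$;
- a *preferred extension* if it is a maximal admissible set;
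- a *stable extension* if $E^+=\mathit{Args}\setminus E$.

Stable extensions are preferred. A framework is *coherent* if the converse holds (Dung 1995).

**Definition 11** (Bienvenu and Bourgaux 2020). A *PSETAF* $(\mathit{Args},\rightsquigarrow,\succ)$ is a SETAF with an acyclic relation $\succ$ on its arguments. Its extensions are those of $(\mathit{Args},\rightsquigarrow_\succ)$, where $S\rightsquigarrow_\succ\alpha$ iff $S\rightsquigarrow\alpha$ and no $\beta\in S$ satisfies $\alpha\succ\beta$. It is *strongly symmetric* if every attack $S\rightsquigarrow\alpha$ satisfies $\alpha\notin S$ and $(S\setminus\{\beta\})\cup\{\alpha\}\rightsquigarrow\beta$ for all $\beta\in S$.

Bienvenu and Bourgaux prove that a finite strongly symmetric PSETAF is coherent if all attacks come from single arguments, or if $\succ$ is transitive (their Theorems 22 and 32).

### 4.2 Coherence without Transitivity

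We isolate the property that makes these frameworks coherent.

**Definition 12.** A SETAF is *ordered* if its arguments have a well-order $<$ such that, for every attack $S\rightsquigarrow\alpha$, the largest element $\mu$ of $S\cup\{\alpha\}$ is attacked by a subset of $(S\cup\{\alpha\})\setminus\{\mu\}$.

**Theorem 13.** *In an ordered SETAF, every admissible set is contained in a stable extension. Hence ordered SETAFs are coherent.*

For a strongly symmetric PSETAF, any well-order that lists better arguments first has this property.

**Theorem 14.** *Every finite strongly symmetric PSETAF is coherent.*

Acyclicity is needed. Three mutually attacking arguments with cyclic preferences yield a directed triangle, which has no stable extension. Finiteness can be relaxed, and the exact condition is as follows.

**Theorem 15.** *For an acyclic relation $\succ$ on an arbitrary set $\mathit{Args}$, the following are equivalent:*

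1. *every strongly symmetric PSETAF $(\mathit{Args},\rightsquigarrow,\succ)$ is coherent;*
2. *there is no infinite sequence $\alpha_0,\alpha_1,\dots$ with $\alpha_{i+1}\succ\alpha_i$ for all $i$.*

### 4.3 Optimal Repairs and Preferred Extensions

The PSETAF $F_{\mathcal K,\succ}$ of a prioritized KB has the assertions as arguments and $\succ$ as preference relation. It has an attack $C\setminus\{\alpha\}\rightsquigarrow\alpha$ for each conflict $C$ and each $\alpha\in C$, so it is finite and strongly symmetric. Its stable extensions are exactly the Pareto-optimal repairs (Bienvenu and Bourgaux 2020, Theorem 35). Theorem 14 therefore gives the following, with no condition on conflicts or priorities.

**Corollary 16.** *For every prioritized KB $\mathcal K_\succ$, the Pareto-optimal repairs are exactly the preferred extensions of $F_{\mathcal K,\succ}$.*

## 5 Related Work

Enumeration of preferred database repairs was studied by Livshits and Kimelfeld (2017) and by Kimelfeld, Livshits, and Peterfreund (2020). Binary conflicts that can be recognized in polynomial time give PolyIns, so Theorem 3 includes the polynomial-delay result for conflict graphs. Later work on prioritized data develops solver-based query answering (Bienvenu and Bourgaux 2022; Bienvenu et al. 2026) and extends the framework to universal constraints (Bienvenu and Bourgaux 2023).

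Without priorities, repairs are the maximal independent sets of the conflict hypergraph. For edges of bounded size, these can be listed in incremental polynomial time (Eiter and Gottlob 1995; Boros et al. 2000). Mary (2026) shows that, under the Strong Exponential Time Hypothesis, polynomial delay is impossible for edges of size at most four. Under that hypothesis, Theorem 5 cannot follow from a general algorithm for such hypergraphs.

Several of our tools are borrowed. The search tree behind Theorem 3 combines the scheme of Lawler, Lenstra, and Rinnooy Kan (1980) with the layers that Conte et al. (2019) introduced for commutable set systems. The lower bounds follow Lawler et al. in building instances with few solutions besides those that encode satisfying assignments. The roles $P$ and $N$ in the proof of Theorem 7 encode literal occurrences, as in the reductions of Bienvenu and Bourgaux. Theorem 10 uses a counting theorem of Yolov (2016).

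Coherence was proved for symmetric frameworks by Coste-Marquis, Devred, and Marquis (2005), and with transitive preferences by Amgoud and Vesic (2014). For attacks from single arguments, it is closely related to kernel-perfect digraphs (Duchet 1980), and Zhang and Liu (2026) give further sufficient conditions. Mahmood et al. (2026) relate SETAF extensions to database repairs without priorities. The proof of Bienvenu and Bourgaux for transitive preferences also enlarges an admissible set greedily, while keeping it conflict-free. Ours fixes the order in advance, tests only whether the next argument is attacked, and proves conflict-freeness at the end.

## 6 Conclusion and Future Work

The enumeration of optimal repairs is now classified for DL-Lite$^{\mathcal H}_{\mathsf{horn}}$. For denial constraints, fans determine exactly when tractability survives the addition of binary constraints. On the argumentation side, Pareto-optimal repairs, stable extensions and preferred extensions coincide for all prioritized KBs.

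We have not classified each set of constraints on its own. Example 9 and the TBox of Theorem 7 both have fans, yet the first is tractable and the second is hard. Separating such cases remains open.

## References

- Amgoud, L., and Vesic, S. 2014. Rich preference-based argumentation frameworks. *Int. J. Approx. Reasoning* 55(2).
- Artale, A.; Calvanese, D.; Kontchakov, R.; and Zakharyaschev, M. 2009. The DL-Lite family and relations. *J. Artif. Intell. Res.* 36.
- Bienvenu, M., and Bourgaux, C. 2020. Querying and repairing inconsistent prioritized knowledge bases: Complexity analysis and links with abstract argumentation. In *KR*. Long version: arXiv:2003.05746.
- Bienvenu, M., and Bourgaux, C. 2022. Querying inconsistent prioritized data with ORBITS: Algorithms, implementation, and experiments. arXiv:2202.07980.
- Bienvenu, M., and Bourgaux, C. 2023. Inconsistency handling in prioritized databases with universal constraints: Complexity analysis and links with active integrity constraints. arXiv:2306.03523.
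- Bienvenu, M.; Bourgaux, C.; Jean, R.; and Mazzotta, G. 2026. Using ASP(Q) to handle inconsistent prioritized data. arXiv:2604.21603.
- Boros, E.; Elbassioni, K.; Gurvich, V.; and Khachiyan, L. 2000. An efficient incremental algorithm for generating all maximal independent sets in hypergraphs of bounded dimension. *Parallel Processing Letters* 10(4).
- Cohen, S.; Kimelfeld, B.; and Sagiv, Y. 2008. Generating all maximal induced subgraphs for hereditary and connected-hereditary graph properties. *J. Comput. Syst. Sci.* 74(7).
- Conte, A.; Grossi, R.; Marino, A.; and Versari, L. 2019. Listing maximal subgraphs satisfying strongly accessible properties. *SIAM J. Discrete Math.* 33(2). Preprint: arXiv:1803.03659.
- Coste-Marquis, S.; Devred, C.; and Marquis, P. 2005. Symmetric argumentation frameworks. In *ECSQARU*.
- Duchet, P. 1980. Graphes noyau-parfaits. *Ann. Discrete Math.* 9.
- Dung, P. M. 1995. On the acceptability of arguments and its fundamental role in nonmonotonic reasoning, logic programming and n-person games. *Artif. Intell.* 77(2).
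- Eiter, T., and Gottlob, G. 1995. Identifying the minimal transversals of a hypergraph and related problems. *SIAM J. Comput.* 24(6).
- Erdős, P., and Rado, R. 1960. Intersection theorems for systems of sets. *J. London Math. Soc.* 35.
- Impagliazzo, R.; Paturi, R.; and Zane, F. 2001. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63(4).
- Kimelfeld, B.; Livshits, E.; and Peterfreund, L. 2020. Counting and enumerating preferred database repairs. *Theor. Comput. Sci.* 837.
- Lawler, E. L.; Lenstra, J. K.; and Rinnooy Kan, A. H. G. 1980. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. *SIAM J. Comput.* 9(3).
- Livshits, E., and Kimelfeld, B. 2017. Counting and enumerating (preferred) database repairs. In *PODS*.
- Mahmood, Y.; Virtema, J.; Barlag, T.; and Ngonga Ngomo, A.-C. 2026. Inconsistent databases and argumentation frameworks with collective attacks. arXiv:2605.03954.
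- Mary, A. 2026. Lower bounds for minimal-transversal enumeration of bounded-dimension hypergraphs and the maximum minimal hitting set problem. arXiv:2610.28012.
- Nielsen, S. H., and Parsons, S. 2006. A generalization of Dung's abstract framework for argumentation: Arguing with sets of attacking arguments. In *ArgMAS*.
- Staworko, S.; Chomicki, J.; and Marcinkowski, J. 2012. Prioritized repairing and consistent query answering in relational databases. *Ann. Math. Artif. Intell.* 64(2–3).
- Yolov, N. 2016. Blocker size via matching minors. arXiv:1606.06263.
- Zhang, Y., and Liu, K. 2026. When stable and preferred semantics agree: A path-based approach. arXiv:2610.30176.

## A Proofs for Section 3

### Proof of Theorem 3

Write $\mathcal A=\{\alpha_1,\dots,\alpha_n\}$. PolyIns gives a polynomial-time consistency test, by inserting assertions one at a time.

A consistent set $X\subseteq\mathcal A$ *settles* $\alpha$ if $\alpha\in X$ or $X\cup\{\alpha\}$ is inconsistent. Let $\mathrm{Av}(X)$ be the set of assertions all of whose ancestors are settled by $X$. Both notions are monotone in $X$. Define the *layers* of $X$ by
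$$X_0=\emptyset,\qquad X_{i+1}=X\cap\mathrm{Av}(X_i).$$
They form an increasing chain, which is constant once two consecutive terms agree.

The *level* $\ell_X(\alpha)$ of $\alpha\in\mathcal A$ is the least $i$ with $\alpha\in\mathrm{Av}(X_i)$, or $\infty$ if there is none. Thus $X_i=\{\alpha\in X\mid\ell_X(\alpha)<i\}$. If $\ell_X(\alpha)=i$ is finite, then $X_0\subsetneq\dots\subsetneq X_i$ and $\alpha\notin X_i$, so $i\le n-1$. Define ranks and truncations by
$$\mathrm{rk}_X(\alpha_j)=n\,\ell_X(\alpha_j)+j,\qquad X|_t=\{\alpha\in X\mid \mathrm{rk}_X(\alpha)\le t\}.$$
Finite ranks lie in $\{1,\dots,n^2\}$. The only assertion that can have rank $t$ is the $\alpha_j$ with $j\equiv t\pmod n$, which we call $\gamma_t$.

A consistent set $X$ is *$t$-saturated* if

- (S1) $\mathrm{rk}_X(\alpha)\le t$ for all $\alpha\in X$, and
- (S2) $X$ settles every $\alpha\in\mathcal A$ with $\mathrm{rk}_X(\alpha)\le t$.

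This can be tested in polynomial time. The only $0$-saturated set is $\emptyset$.

**Lemma 17.** *The $n^2$-saturated sets are exactly the completion-optimal repairs.*

*Proof.* Suppose a greedy run accepts $\beta_1,\dots,\beta_m$ in this order, and let $X$ be its output. The ancestors of $\beta_i$ were considered before $\beta_i$, so $\beta_i\in\mathrm{Av}(\{\beta_1,\dots,\beta_{i-1}\})$. By induction, $\{\beta_1,\dots,\beta_i\}\subseteq X_i$, which gives (S1). A repair settles every assertion, which gives (S2).

Conversely, let $X$ be $n^2$-saturated. By (S1), $X=X_n$. So the members of $\mathrm{Av}(X)$ have finite rank, and they are settled by (S2). If some assertion were unsettled, then by acyclicity there would be one with no unsettled ancestor. It would lie in $\mathrm{Av}(X)$, a contradiction. Hence $X$ settles all of $\mathcal A$.

List $X$ by increasing rank as $\beta_1,\dots,\beta_m$, so that $\beta_i\in\mathrm{Av}(\{\beta_1,\dots,\beta_{i-1}\})$. We build a greedy run in stages. Stage $i$ considers the ancestors of $\beta_i$ not yet considered, in an order compatible with $\succ$, and then $\beta_i$.

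Assume that exactly $\beta_1,\dots,\beta_{i-1}$ were accepted before stage $i$. The new ancestors are settled by this set and lie outside it, so they are rejected. Since $X$ is consistent, $\beta_i$ cannot have been rejected earlier, and it is now accepted. After stage $m$, the remaining assertions are considered in a compatible order and rejected. Fact 1 concludes the proof. ∎

**Lemma 18.** *Let $X\subseteq Y$ be consistent.*

1. *$\mathrm{rk}_Y(\alpha)\le\mathrm{rk}_X(\alpha)$ for all $\alpha\in\mathcal A$.*
2. *If $\mathrm{rk}_X(\beta)>t$ for all $\beta\in Y\setminus X$, then $\mathrm{rk}_X(\alpha)=\mathrm{rk}_Y(\alpha)$ whenever $\mathrm{rk}_Y(\alpha)\le t$.*
3. *If $X$ is $t$-saturated, then $X=Y|_t$.*

*Proof.* (1) By induction and monotonicity, $X_i\subseteq Y_i$ for all $i$.

(2) We first show by induction that $X_i=Y_i$ whenever $ni\le t$. This is clear for $i=0$. Suppose $X_i=Y_i$ and $n(i+1)\le t$. Each $\beta\in Y_{i+1}=Y\cap\mathrm{Av}(X_i)$ has $\mathrm{rk}_X(\beta)\le ni+n\le t$. So $\beta\in X$, and hence $\beta\in X_{i+1}$.

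Now let $\mathrm{rk}_Y(\alpha)\le t$ and $i=\ell_Y(\alpha)$. Then $ni<t$, so $X_i=Y_i$ and $\ell_X(\alpha)\le i$. Equality of the ranks follows from (1).

(3) Since $Y$ is consistent, $X$ settles no member of $Y\setminus X$. By (S2), all these members have $\mathrm{rk}_X>t$, so (2) gives $Y|_t\subseteq X$. The reverse inclusion follows from (S1) and (1). ∎

**The search tree.** Let $t\ge1$ and let $X$ be $t$-saturated. Define $\mathrm{par}_t(X)$ as the result of the following procedure. Start with $Z=X|_{t-1}$. While some $\alpha$ with $\mathrm{rk}_Z(\alpha)\le t-1$ is not settled by $Z$, add the one of least index to $Z$.

We check that the result is $(t-1)$-saturated. Initially, any $\beta\in X\setminus Z$ has $\mathrm{rk}_Z(\beta)\ge\mathrm{rk}_X(\beta)=t$. By Lemma 18(2), $Z$ therefore satisfies (S1) for $t-1$. Each addition preserves consistency, and it preserves (S1) by Lemma 18(1). On termination, (S2) holds.

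The pairs $(t,X)$ with $0\le t\le n^2$ and $X$ $t$-saturated thus form a tree with root $(0,\emptyset)$, in which the parent of $(t,X)$ is $(t-1,\mathrm{par}_t(X))$.

**Claim 1.** *Every node $(t-1,Y)$ with $t\le n^2$ has a child.*

If $\mathrm{rk}_Y(\gamma_t)\ne t$ or $Y$ settles $\gamma_t$, then $Y$ is $t$-saturated and $\mathrm{par}_t(Y)=Y$. Otherwise, $X=Y\cup\{\gamma_t\}$ is consistent. By Lemma 18(1) and (2), the same assertions have rank at most $t-1$ for $X$ and for $Y$, and $\mathrm{rk}_X(\gamma_t)=t$. So $X$ is $t$-saturated, $X|_{t-1}=Y$, and $\mathrm{par}_t(X)=Y$.

**Claim 2.** *The children of $(t-1,Y)$ can be listed in polynomial time.*

If $(t,X)$ is a child, then $X\setminus\{\gamma_t\}\subseteq X|_{t-1}\subseteq Y$. So $X$ is contained in a repair $I$ of $Y\cup\{\gamma_t\}$, and $X=I|_t$ by Lemma 18(3). We list these repairs using PolyIns and form the sets $I|_t$. We remove duplicates and keep the sets that are $t$-saturated and have parent $Y$.

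Finally, traverse the tree depth-first and output the sets at depth $n^2$. By Lemma 17, each completion-optimal repair is output exactly once. By Claim 1, the traversal makes $O(n^2)$ moves before, between and after outputs. By Claim 2, each move takes polynomial time. Only the lists of children along the current branch are stored. ∎

### Proof of Lemma 4

Let $\mathcal I$ and $\mathcal J$ be models of the TBox, with disjoint domains, that satisfy $\mathcal B'\cup\{\alpha\}$ and $\mathcal B$ respectively. We may assume that both interpret distinct individuals by distinct elements. Indeed, all axioms are preserved if each element is replaced by infinitely many copies that inherit its concepts and role edges.

Take the disjoint union of $\mathcal I$ and $\mathcal J$, which is a model of the TBox. Interpret the individuals of $\alpha$ as in $\mathcal I$ and all others as in $\mathcal J$. This satisfies $\alpha$ and the assertions of $\mathcal B''$ that are not near. It also satisfies the assertions of $\mathcal B''$ that mention only individuals of $\alpha$, since these equal their traces and so belong to $\mathcal B'$.

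Each remaining assertion of $\mathcal B''$ can be written $Q(a,c)$, where $Q$ is a role, $a$ occurs in $\alpha$, and $c$ does not. For each of them, add $(a^{\mathcal I},c^{\mathcal J})$ to $Q$ and to every role $Q'$ that contains $Q$ by the positive role inclusions. Adding a pair to $R^-$ means adding its reverse to $R$. All of $\mathcal B''\cup\{\alpha\}$ now holds, and it remains to check the axioms.

- *Concept inclusions.* The set $\mathcal B'$ contains some $Q(a,c')$, so $a^{\mathcal I}$ already had a $Q'$-successor. Since $\mathcal J\models Q(a,c)$, the element $c^{\mathcal J}$ already had a $Q'$-predecessor. So no basic concept has changed.
- *Positive role inclusions.* These hold by construction.
- *Negative role inclusions.* A new pair $(a^{\mathcal I},c^{\mathcal J})$ carried no role before, and it determines $a$ and $c$. Every role it now carries holds of $(a^{\mathcal J},c^{\mathcal J})$ in $\mathcal J$. The same is true of the reversed pairs, so no violation arises. ∎

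### Proof of Theorem 5

Assertions over names outside the TBox belong to every repair and can be ignored. Let $\mathcal B$ be consistent and $\alpha\notin\mathcal B$. The only possible repair of $\mathcal B\cup\{\alpha\}$ that omits $\alpha$ is $\mathcal B$.

Let $\mathcal B'\cup\{\alpha\}$ be a repair, with $\mathcal B'\subseteq\mathcal B$. By Lemma 4 and maximality, $\mathcal B'$ contains every assertion of $\mathcal B$ that is not near, and every near one whose trace occurs in $\mathcal B'$. So $\mathcal B'$ is determined by a set of traces of near assertions.

As $\alpha$ has at most two individuals, there are at most two such traces per concept name and eight per role name. This leaves at most $2^{8s}+1$ candidates. Each is tested for consistency and maximality in time polynomial in $|\mathcal K|$, since consistency in DL-Lite$^{\mathcal H}_{\mathsf{horn}}$ is in P in combined complexity (Artale et al. 2009). The algorithm of Theorem 3 then has the stated delay and space. ∎

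### Tools for the lower bounds

Each reduction maps a 3-CNF formula $\Phi$, in polynomial time, to a prioritized KB and an assertion $w$ with two properties:

- (R1) at most $p(|\Phi|)$ completion-optimal repairs omit $w$, for a fixed polynomial $p$;
- (R2) some completion-optimal repair contains $w$ iff $\Phi$ is satisfiable.

Given an enumeration algorithm, run it for the time it is allowed on instances with at most $p(|\Phi|)$ solutions. If it has not stopped, then $\Phi$ is satisfiable. If it has stopped, then $\Phi$ is satisfiable iff some output contains $w$. Membership in TotalP therefore implies P = NP.

**Lemma 19.** *Let $\mathcal A$ be the disjoint union of a consistent set $S$ and $\{w,c_1,\dots,c_M\}$, and let $D_1,\dots,D_M\subseteq S$. Suppose that the conflicts containing $c_j$ are exactly $\{c_j,w\}$, the sets $\{c_j,c_l\}$ for $l\ne j$, and the sets $\{c_j,\delta\}$ for $\delta\in D_j$. Let $\succ$ consist of $c_j\succ w$ for all $j$. Then:*

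1. *$\succ$ is a transitive priority relation;*
2. *at most $M+1$ repairs omit $w$;*
3. *$w$ lies in a completion-optimal repair iff there is a set $Z\subseteq S$ that meets every $D_j$ and for which $Z\cup\{w\}$ is consistent.*

*Proof.* (1) The relation has no path with two steps.

(2) A repair containing $c_j$ equals $\{c_j\}\cup(S\setminus D_j)$. A repair containing neither $w$ nor any $c_j$ equals $S$.

(3) Suppose a greedy run accepts $w$. Its output is $Z\cup\{w\}$ for some $Z\subseteq S$. Each $c_j$ was rejected before $w$ was considered, and no $c_l$ was accepted. So $Z$ meets $D_j$. Conversely, given $Z$, consider first $Z$, then all $c_j$, then $w$, and then the rest. This run accepts $Z$, rejects every $c_j$, and accepts $w$. ∎

### Proof of Theorem 6

Let $\Phi$ have $n$ variables and $m$ clauses. Use concept names $X_i$ and $Y_i$ for the positive and negative literals of the $i$th variable, $C_j$ for the $j$th clause, and $W$. Thus $s=2n+m+1$. The TBox consists of
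$$X_i\sqcap Y_i\sqsubseteq\neg W,\qquad C_j\sqsubseteq\neg W,\qquad C_j\sqsubseteq\neg C_l\ \ (l\ne j),\qquad C_j\sqsubseteq\neg L,$$
where $L$ ranges over the names of the literals in clause $j$. The ABox asserts every concept name of one individual $a$.

Apply Lemma 19 with $w=W(a)$, $c_j=C_j(a)$, $S$ the literal assertions, and $D_j$ those of clause $j$. A set $Z\cup\{w\}$ is consistent iff $Z$ has no complementary pair, so (R1) and (R2) hold. An algorithm with the stated running time would then decide 3-SAT in time $2^{o(n+m)}$. This contradicts ETH by the sparsification lemma (Impagliazzo, Paturi, and Zane 2001). ∎

### Proof of Theorem 7

The TBox states $E\sqsubseteq\bot$ for each of the following nine concepts $E$:
$$\begin{gathered}
\mathit{Miss}\sqcap\exists\mathit{Next}.\top,\qquad \exists\mathit{Next}.\mathit{Stop},\qquad \mathit{Stop}\sqcap W,\\
\exists P.\mathit{Miss},\qquad \exists N.\mathit{Miss},\qquad \exists P.\mathit{Stop},\qquad \exists N.\mathit{Stop},\\
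W\sqcap\exists P.\exists N.\top,\qquad W\sqcap\exists N.\exists P.\top .
\end{gathered}$$
An ABox is inconsistent iff it contains a match of one of these concepts. So conflicts have at most three assertions.

Given $\Phi$, list its variables and clauses together as individuals $v_1,\dots,v_L$, and let $v_{L+1}=a$ be a new individual. The ABox contains:

- $w=W(a)$;
- $P(a,x)$ and $N(a,x)$ for every variable $x$;
- $P(x,c)$ if $x$ is a literal of clause $c$, and $N(x,c)$ if $\neg x$ is;
- $\mu_i=\mathit{Miss}(v_i)$, $\eta_i=\mathit{Next}(v_i,v_{i+1})$ and $\sigma_{i+1}=\mathit{Stop}(v_{i+1})$, for $1\le i\le L$.

For $i\le L$, let $I_i$ be the set of $P$- and $N$-assertions with second argument $v_i$. Put $I_{L+1}=\{w\}$. The binary conflicts are, for $1\le i\le L$,
$$\{\mu_i,\eta_i\},\qquad\{\eta_i,\sigma_{i+1}\},\qquad\{\mu_i,e\}\ \ (e\in I_i),\qquad\{\sigma_{i+1},e\}\ \ (e\in I_{i+1}).$$
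The remaining conflicts are the subsets of the ABox of the forms $\{w,P(a,x),N(x,c)\}$ and $\{w,N(a,x),P(x,c)\}$.

The priority relation is given by
$$\mu_i\succ\eta_i,\qquad\eta_i\succ\sigma_{i+1},\qquad\sigma_{i+1}\succ e\quad(e\in I_{i+1}).$$
It is acyclic. It is also transitive, because the ends of a path with two or more steps never share a conflict.

Let $\mathcal R$ be the output of a greedy run. Each rejected assertion lies in a conflict whose other members were accepted earlier. Inspecting the conflicts and priorities gives, for $1\le i\le L$,
$$\eta_i\notin\mathcal R\iff\mu_i\in\mathcal R,\qquad
\sigma_{i+1}\notin\mathcal R\iff\eta_i\in\mathcal R,\qquad
\mu_i\notin\mathcal R\iff I_i\cap\mathcal R\ne\emptyset .$$
In particular, $\sigma_{i+1}\in\mathcal R$ iff $\mu_i\in\mathcal R$. If $\mu_i\in\mathcal R$ and $i<L$, then $\sigma_{i+1}\in\mathcal R$, so $I_{i+1}\cap\mathcal R=\emptyset$, so $\mu_{i+1}\in\mathcal R$. Hence there is a $t\in\{0,\dots,L\}$ such that $\mu_i\in\mathcal R$ iff $i>t$.

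**Property (R1).** Suppose $w\notin\mathcal R$. The number $t$ determines which $\mu_i$, $\eta_i$ and $\sigma_{i+1}$ lie in $\mathcal R$. For $i>t$, the set $I_i$ is disjoint from $\mathcal R$. For $i\le t$, every conflict that meets $I_i$ contains $\mu_i$, $\sigma_i$ (if $i>1$) or $w$. None of these is in $\mathcal R$, so $I_i\subseteq\mathcal R$ by maximality. Thus $t$ determines $\mathcal R$, and at most $L+1$ completion-optimal repairs omit $w$.

**Property (R2).** ($\Rightarrow$) Suppose $w\in\mathcal R$. Then $\sigma_{L+1}\notin\mathcal R$, so $t=L$ and $\mathcal R$ meets every $I_i$. Make $x$ true iff $P(a,x)\in\mathcal R$. Every clause $c$ has some $P(x,c)$ or $N(x,c)$ in $\mathcal R$. In the first case, $N(a,x)\notin\mathcal R$ by consistency, so $P(a,x)\in\mathcal R$ and $x$ is true. In the second case, $P(a,x)\notin\mathcal R$ and $x$ is false. So $\Phi$ is satisfied.

($\Leftarrow$) Take a satisfying valuation, and choose $e_i\in I_i$ for $i\le L$ as follows. For a variable $x$, choose $P(a,x)$ if $x$ is true and $N(a,x)$ otherwise. For a clause, choose the assertion of a true literal. The set $\{e_1,\eta_1,\dots,e_L,\eta_L,w\}$ contains no conflict. Start a greedy run with
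$$e_1,\mu_1,\eta_1,\sigma_2,\ \ e_2,\mu_2,\eta_2,\sigma_3,\ \ \dots,\ \ e_L,\mu_L,\eta_L,\sigma_{L+1},\ \ w .$$
This order respects $\succ$. The run accepts each $e_i$ and $\eta_i$, rejects each $\mu_i$ and $\sigma_{i+1}$, and accepts $w$. ∎

### Proof of Theorem 10

Conflicts have at most $k$ facts, all over the predicates of $\Sigma$. So there are finitely many candidate fans up to renaming, and each can be checked. This proves decidability.

**Part 1.** We use three known results. A set of vertices of a hypergraph is *independent* if it contains no edge.

- (Y) For all $r$ and $m$ there is a $c$ with the following property. If a hypergraph on $n\ge2$ vertices, with edges of size at most $r$, has more than $n^c$ maximal independent sets, then it has a matching minor of size $m$. This means that there are pairwise disjoint vertex sets $D,\Pi_1,\dots,\Pi_m$ with $|\Pi_i|=2$ such that, for all $Z\subseteq\bigcup_i\Pi_i$, the set $D\cup Z$ is independent iff $Z$ contains no $\Pi_i$ (Yolov 2016, Theorem 1.5).
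- (E) For fixed $r$, the maximal independent sets of such a hypergraph can be listed in time polynomial in the input and output (Eiter and Gottlob 1995).
- (S) For all $d$ and $q$, every sufficiently long sequence of sets of size at most $d$ has $q$ terms whose pairwise intersections are all equal (Erdős and Rado 1960).

Suppose that $\Sigma$ has no fan. We first show that it satisfies PolyIns. Let $\mathcal B$ be consistent and $w\notin\mathcal B$. Let $H$ be the hypergraph on $\mathcal B$ whose edges are the sets $C\setminus\{w\}$, for the conflicts $C$ of $\mathcal B\cup\{w\}$. It can be computed in polynomial time, and its edges have size at most $k-1$. The repairs containing $w$ correspond to the maximal independent sets of $H$, and the only other possible repair is $\mathcal B$. By (Y) and (E), it suffices to bound the size of the matching minors of $H$ in terms of $\Sigma$.

Let $D$ and $\Pi_i=\{x_i,y_i\}$, for $1\le i\le m$, form a matching minor. Choose a conflict $C_i\subseteq D\cup\Pi_i\cup\{w\}$ for each $i$. It contains $w$ because $\mathcal B$ is consistent. It contains $x_i$ and $y_i$ because $D\cup\{y_i\}$ and $D\cup\{x_i\}$ are independent.

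The number of constants in $C_i$ is bounded in terms of $\Sigma$. By (S), for any $q\geq 2$ and all large enough $m$, there are $q$ of these conflicts whose sets of constants pairwise intersect in one set $K$. This set contains the constants of $w$. Up to renaming the constants outside $K$, the number of possible triples $(C_i,x_i,y_i)$ is also bounded in terms of $\Sigma$. So if $m$ exceeds a bound depending only on $\Sigma$, then $k$ of the triples are copies $(C^i,x^i,y^i)$, $1\le i\le k$, of a single triple $(C,x,y)$.

These data form a fan:

- (F0) holds because $x^1\ne x^2$ and $y^1\ne y^2$.
- (F1) holds because $U_k\setminus\{w\}\subseteq\mathcal B$.
- (F2) holds because $U_k\setminus\{z^1,\dots,z^k\}$ consists of $w$, part of $D$, and one element from each of the $k$ chosen pairs.

This contradiction bounds $m$, so $\Sigma$ satisfies PolyIns.

Now let $\Sigma'$ be binary, and let $\mathcal B$ be consistent with $\Sigma\cup\Sigma'$. Put $\mathcal B'=\{\beta\in\mathcal B\mid\{\beta,w\}\text{ satisfies }\Sigma'\}$. A subset of $\mathcal B\cup\{w\}$ containing $w$ satisfies $\Sigma\cup\Sigma'$ iff it lies in $\mathcal B'\cup\{w\}$ and satisfies $\Sigma$. So $\Sigma\cup\Sigma'$ satisfies PolyIns, and Theorem 3 applies.

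**Part 2.** Fix a fan. By (F0), $w$ belongs to every copy, while $x^i$ and $y^i$ belong only to $C^i$.

Conditions (F1) and (F2) hold for any number $n$ of copies in place of $k$. Indeed, a conflict violating one of them has at most $k$ facts, so it lies within at most $k$ copies. Renumbering these copies would give a violation in $U_k$.

Let $W$ be the predicate of $w$. For each triple $\pi=(P_1,P_2,P_3)$ of predicates occurring in $C$, introduce a new predicate $\mathit{Cl}_\pi$. Let $\Sigma'$ consist of the following binary constraints, for all $\pi,\pi'$ and $h\in\{1,2,3\}$:
$$\begin{aligned}
&\mathit{Cl}_\pi(j,\vec u,\vec v_1,\vec v_2,\vec v_3)\wedge W(\vec u)\to\bot,\\
&\mathit{Cl}_\pi(j,\vec u,\vec v_1,\vec v_2,\vec v_3)\wedge P_h(\vec v_h)\to\bot,\\
&\mathit{Cl}_\pi(j,\vec z)\wedge\mathit{Cl}_{\pi'}(j',\vec z\,')\wedge j\ne j'\to\bot .
\end{aligned}$$

Let $\Phi$ be a 3-CNF formula with $n$ variables. Put $S=U_n\setminus\{w\}$, which is consistent by (F1). Identify the positive and negative literals of the $i$th variable with $x^i$ and $y^i$, and let $S_0$ be the rest of $S$. Let $D_1,\dots,D_M$ be the clauses of $\Phi$ together with the singletons $\{\delta\}$ for $\delta\in S_0$.

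Write $w=W(\vec a)$ and, allowing repetitions, $D_j=\{P_1(\vec b_1),P_2(\vec b_2),P_3(\vec b_3)\}$. Put
$$c_j=\mathit{Cl}_{(P_1,P_2,P_3)}(j,\vec a,\vec b_1,\vec b_2,\vec b_3).$$
Under $\Sigma\cup\Sigma'$, the database $S\cup\{w,c_1,\dots,c_M\}$ meets the hypotheses of Lemma 19. With the priority relation of that lemma, (R1) holds.

For (R2), suppose that $Z\subseteq S$ meets every $D_j$ and that $Z\cup\{w\}$ is consistent. Then $S_0\subseteq Z$. Since $C^i\subseteq S_0\cup\{w,x^i,y^i\}$ is inconsistent, $Z$ contains at most one of $x^i$ and $y^i$. As $Z$ meets every clause, $\Phi$ is satisfiable. Conversely, let $Z$ consist of $S_0$ and the true literals of a satisfying valuation. Then $Z$ meets every $D_j$, and $Z\cup\{w\}$ is consistent by (F2). ∎

## B Proofs for Section 4

### Proof of Theorem 13

Let $<$ be as in Definition 12, and let $A$ be admissible. Define $E\supseteq A$ by recursion along $<$. For $\alpha\notin A$, put
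$$\alpha\in E\iff\alpha\notin\bigl(A\cup\{\beta\in E\mid\beta<\alpha\}\bigr)^+ .\tag{$\ast$}$$
By ($\ast$), every argument outside $E$ lies in $E^+$. Moreover, $E\cap A^+=\emptyset$. For members of $A$ this holds because $A$ is conflict-free, and for the other members of $E$ it follows from ($\ast$).

It remains to show that $E$ is conflict-free. Suppose that $S\rightsquigarrow\alpha$ with $S\cup\{\alpha\}\subseteq E$, and let $\mu$ be the largest element of $S\cup\{\alpha\}$. Since the framework is ordered, there is an attack $S'\rightsquigarrow\mu$ with $S'\subseteq\{\beta\in E\mid\beta<\mu\}$.

- If $\mu\notin A$, then ($\ast$) gives $\mu\notin E$, a contradiction.
- If $\mu\in A$, then $S'$ meets $A^+$ by admissibility. This contradicts $E\cap A^+=\emptyset$.

So $E$ is a stable extension containing $A$. If $A$ is preferred, then $A=E$, because $E$ is admissible. ∎

### Proof of Theorems 14 and 15

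Condition 2 of Theorem 15 holds for every acyclic relation on a finite set, so it suffices to prove Theorem 15.

(2 $\Rightarrow$ 1) By condition 2, every nonempty set of arguments has a member to which no other member is preferred. Choosing such members repeatedly (transfinitely if necessary) gives a well-order $<$ in which $\alpha\succ\beta$ implies $\alpha<\beta$.

Let $S\rightsquigarrow_\succ\alpha$, put $C=S\cup\{\alpha\}$, and let $\mu$ be the largest element of the finite set $C$. Strong symmetry gives $C\setminus\{\mu\}\rightsquigarrow\mu$. No $\beta\in C\setminus\{\mu\}$ satisfies $\mu\succ\beta$, since this would give $\mu<\beta$. Hence $C\setminus\{\mu\}\rightsquigarrow_\succ\mu$. So $(\mathit{Args},\rightsquigarrow_\succ)$ is ordered, and Theorem 13 applies.

(1 $\Rightarrow$ 2) Suppose that $\alpha_{i+1}\succ\alpha_i$ for all $i\geq 0$. The $\alpha_i$ are distinct by acyclicity. Take the attacks $\{\alpha_i\}\rightsquigarrow\alpha_j$ for all $i\ne j$, and no others. This PSETAF is strongly symmetric.

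By acyclicity, at least one attack between any two of the $\alpha_i$ remains in $\rightsquigarrow_\succ$. So a conflict-free set contains at most one of them. A conflict-free set containing $\alpha_i$ is attacked by $\{\alpha_{i+1}\}$ and does not attack $\alpha_{i+1}$, so it is not admissible. The only preferred extension is therefore $\mathit{Args}\setminus\{\alpha_0,\alpha_1,\dots\}$. It attacks nothing, so it is not stable. ∎
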